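\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Global Cahn-Hilliard relaxation]{Global relaxation to the kink for the Cahn-Hilliard equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a periodic strip of any dimension, every finite energy solution of the Cahn-Hilliard equation at finite $\dot H^{-1}$ distance from a kink converges to this kink. There is no restriction on the size of the data, which is new also on the line. The solution approaches the family of kinks at rate $t^{-1/2}$ and the centered kink at rate $t^{-1/4}$, after a waiting time of order at most $\exp(CH_0^{1/3})$. Here $H_0$ is the initial squared distance and $C$ depends on a bound for the energy. The three exponents are optimal.

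\vskip5pt\noindent\textsc{Keywords.} gradient flow, relaxation rates, metastability

\vskip5pt\noindent\textsc{AMS subject classifications.} 35K35, 35K55, 35B40
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge1$, $L>0$ and $S:=Q\times\R$, where $Q:=\R^{d-1}/(L\Z)^{d-1}$ carries the Lebesgue measure normalized to $|Q|=1$. We write $x=(x',z)\in S$ and study the Cahn-Hilliard equation
\begin{equation}\label{CH}
u_t=\Delta\mu,\qquad \mu:=G'(u)-\Delta u,\qquad u(0)=u_0,
\end{equation}
with $G(u):=\frac14(1-u^2)^2$. It is the $\dot H^{-1}$ gradient flow of
\[
E(u):=\int_S\frac12|\nabla u|^2+G(u)\ud x .
\]
Among functions tending to $\pm1$ as $z\to\pm\infty$, the energy is minimized by the \emph{kinks}
\[
\K:=\{v_c:c\in\R\},\qquad v_c(z):=\tanh\frac{z-c}{\sqrt2},\qquad m_0:=E(v_c)=\frac{2\sqrt2}{3}.
\]
As in \cite{OW,DGS}, the relevant quantities are the energy gap, the dissipation and the squared distance,
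\[
\E(u):=E(u)-m_0,\qquad D(u):=\int_S|\nabla\mu|^2\ud x,\qquad
H(u):=\|u-v_0\|^2_{\dot H^{-1}}=\inf_{\operatorname{div}F=u-v_0}\int_S|F|^2\ud x .
\]
We set $\E_0:=\E(u_0)$ and $H_0:=H(u_0)$, and denote by $v_{c(t)}$ a kink which is closest to $u(t)$ in $L^2$.

For $d=1$ and $\E_0<2m_0$, Otto and Westdickenberg \cite{OW} proved that $u(t)-v_{c(t)}$ decays like $t^{-1/2}$ and $u(t)-v_0$ like $t^{-1/4}$. De Luca, Goldman and Strani \cite{DGS} obtained these rates for $d\le5$ and $L=1$, provided $u_0$ is close to a kink in $L^\infty$. Our main result removes the restrictions on the dimension, on the energy and on the $L^\infty$ distance. Solutions are understood in the energy class, see Section \ref{sec:prelim}.

\begin{theorem}\label{main}
Let $d\ge1$, $L>0$ and $\overline\E>0$. There is $C=C(d,L,\overline\E)$ with the following property. For every $u_0$ with $\E_0\le\overline\E$ and $H_0<\infty$, problem \eqref{CH} has a unique global solution $u$. With $\G_0:=H_0+\E_0+\E_0^3$, it satisfies $H(u(t))\le C\G_0$ for all $t\ge0$, and
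\begin{equation}\label{rates}
\|u(t)-v_{c(t)}\|_{H^1}\le C\G_0^{\frac12}t^{-\frac12},\qquad
\|u(t)-v_0\|_{H^1}\le C\G_0^{\frac12}t^{-\frac14}
\end{equation}
for all $t>T_*$, where
\begin{equation}\label{waiting}
T_*\le C\exp\big(CH_0^{\frac13}\big).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\overline\E<2m_0$, one can take $T_*=0$.
\item[(ii)] For every $\overline H>0$ there is $\delta_0=\delta_0(d,L,\overline\E,\overline H)>0$ such that, if $H_0\le\overline H$ and $\dist_{L^\infty}(u_0,\K)\le\delta_0$, then one can take $T_*=0$ and $C=C(d,L)$, and $u$ is bounded and smooth on $(0,\infty)\times S$.
\item[(iii)] If $d\le7$, then $u$ is always smooth on $(0,\infty)\times S$.
\end{itemize}
\end{theorem}

Statements (i) and (ii) extend the rates of \cite{OW} and the main theorem of \cite{DGS}, respectively, to all dimensions. The next result shows that the threshold $2m_0$ and the exponents in \eqref{rates} and \eqref{waiting} cannot be improved.

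\begin{theorem}\label{sharp}
There is $C>0$ such that for every $\lambda\ge C$ the following holds.
\begin{itemize}
\item[(a)] There is $u_0$ with $\E_0<2m_0$ and $H_0\sim\lambda^3$ such that $\|u(t)-v_{c(t)}\|_{H^1}\ge1/C$ for all $t\le\exp(H_0^{1/3}/C)$.
\item[(b)] There are $u_0$ with $\G_0\sim1$ and $\E_0+\|u_0-v_0\|_{L^\infty}\le C/\lambda$, and a time $t\ge\lambda^2/C$, such that $\|u(t)-v_{c(t)}\|_{H^1}\ge t^{-1/2}/C$ and $\|u(t)-v_0\|_{H^1}\ge t^{-1/4}/C$.
\end{itemize}
\end{theorem}

We do not quantify the dependence of $C$ on $\overline\E$. We also leave open whether large solutions are smooth for $d\ge8$; the relaxation estimates do not use any $L^\infty$ bound on $u$.

Near a kink we follow the scheme of \cite{OW,DGS}. The new difficulty is that a solution with large energy may develop several interfaces, which survive for an exponentially long time and then collide. Since the energy is not convex, $H$ might grow during this stage, and the interfaces might escape to infinity. We exclude this in two steps. First, a state with small dissipation is essentially one-dimensional, and the attraction between its interfaces gives a \emph{one-sided} bound for $\mu$. Second, we apply this bound to the area lying above a cone and below the graph of a primitive of $u$. The cone is selected by a minimization problem with a \emph{concave} penalty, which places its sides at heights where the one-sided bound is almost exact. The resulting functional is almost monotone, also through collisions, so that we never have to follow individual interfaces.

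Let us recall some related work. On the line, small localized perturbations of a kink were treated in \cite{BKT,CCO,H1}, and perturbations which are merely small in $L^2$ by Kwon and Shim \cite{KS}. Otto, Scholtes and Westdickenberg \cite{OSW} obtained rates under $L^1$-type assumptions, again for $\E_0<2m_0$. Relaxation towards states with a prescribed number of interfaces is studied in \cite{SW,BSW}. For small perturbations of planar fronts in $\R^d$ we refer to \cite{KKT,H2}. The interaction of interfaces was described by Bates and Xun \cite{BX}; Proposition \ref{structure}(b) is a rough form of their law, which we derive from the discrepancy in the spirit of \cite{BOS}. Theorem \ref{sharp}(a) is an application of the energy method for slow motion of \cite{BH,Gr}, and Theorem \ref{sharp}(b) confirms the heuristics of \cite{OW}.

The plan of the paper is the following.
\begin{itemize}
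\item Section \ref{sec:prelim} contains the notion of solution and three preliminary lemmas.
\item Section \ref{sec:static} contains the estimates at a fixed time.
\item In Section \ref{sec:relax} we prove \eqref{rates}, \eqref{waiting} and statement (i).
\item In Section \ref{sec:exist} we prove existence, uniqueness and statements (ii) and (iii).
\item In Section \ref{sec:sharp} we prove Theorem \ref{sharp}.
\end{itemize}

\medskip\noindent\textbf{Notation.}
The constants in $\les$, $\ges$, $\sim$ and $O(\cdot)$, and generic constants $C$, depend on $d$, $L$ and $\overline\E$. In statements which do not involve $\overline\E$ they depend on $d$ and $L$ only. For a function $g$ on $S$ we set $\bar g(z):=\int_Qg(x',z)\ud x'$ and $\|g\|_{\ul}:=\sup_a\|g\|_{L^2(Q\times(a,a+1))}$. We write $\nabla'$ for the gradient in $x'$, $w:=\bar u$, and $s_\pm:=\max(\pm s,0)$. If $v_c$ is an $L^2$-closest kink to $u$, then $f_c:=u-v_c$ satisfies $\int_Sf_cv_c'=0$.

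\section{Preliminaries}\label{sec:prelim}

By the interpolation inequality
\begin{equation}\label{interp}
\|g\|_{L^2}^2\le\|g\|_{\dot H^{-1}}\|\nabla g\|_{L^2},
\end{equation}
the set on which $E$ and $H$ are finite is $\X:=v_0+(H^1\cap L^4\cap\dot H^{-1})(S)$. A \emph{solution} of \eqref{CH} is a function $u$ with
\[
u-v_0\in L^\infty_{\rm loc}([0,\infty);H^1\cap L^4)\cap H^1_{\rm loc}([0,\infty);\dot H^{-1})
\]
and $u(0)=u_0$, such that $D<\infty$ and $u_t=\Delta\mu$ for a.e.\ $t$. Proposition \ref{exist} shows that it exists and is unique, and that $\E$ and $H$ are locally absolutely continuous, with
\begin{equation}\label{diff}
\frac{\ud\E}{\ud t}=-D,\qquad \frac12\frac{\ud H}{\ud t}=-\int_S(u-v_0)\mu\ud x .
\end{equation}

\begin{lemma}\label{mu}
If $u\in\X$ and $D<\infty$, then $\|\mu\|_{L^2}\les E^{1/2}+E^{3/4}+D^{1/2}$ and
\begin{equation}\label{weak}
\int_S\mu g=\int_S\nabla u\cdot\nabla g+G'(u)g\quad\text{for all }g\in H^1\cap L^4,\qquad\quad \int_S\mu u_z=0 .
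\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta$ be a fixed mollifier. Then $\|\mu-\zeta*\mu\|_{L^2}\les D^{1/2}$, while $\|\zeta*\mu\|_{L^2}\les E^{1/2}+E^{3/4}$ because $|G'|\les G^{1/2}+G^{3/4}$. The first identity follows by density. For $g_s:=u(x',z+s)-u(x',z)$, it gives, since $G''\ge-1$,
\[
0=E(u+g_s)-E(u)\ge\int_S\mu g_s-\tfrac12\|g_s\|_{L^2}^2 .
\]
We divide by $|s|$ and let $s\to0^\pm$ to obtain the second identity.
\end{proof}

The following lemma takes the place of smallness in $L^\infty$.

\begin{lemma}\label{cubic}
For every $\eta>0$ there is $\e>0$ such that $\|g\|_{\ul}\le\e$ implies $\int_S|g|^3\le\eta\big(\|g\|_{H^1}^2+\|g\|_{L^4}^4\big)$.
\end{lemma}
\begin{proof}
We have $|s|^3\le\frac\eta2(s^2+s^4)+C_\eta|s|^{2+4/d}$. Summing the Gagliardo-Nirenberg inequality over the slabs $Q\times(n,n+1)$ gives $\int_S|g|^{2+4/d}\les\|g\|_{\ul}^{4/d}\|g\|_{H^1}^2$.
\end{proof}

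The classification of stationary states combines Modica's estimate with the Hamiltonian identity (see \cite{Gui} for such identities).

\begin{lemma}\label{rigid}
If $E(u)<\infty$ and $\Delta u=G'(u)$ in $S$, then $u\in\{1,-1\}\cup\K\cup(-\K)$.
\end{lemma}
\begin{proof}
Testing with $(u-1)_+$ and $(u+1)_-$ gives $|u|\le1$. Thus $u$ lifts to a smooth bounded solution on $\R^d$, and by \cite{Mo} every such solution satisfies $\frac12|\nabla u|^2\le G(u)$. The function
\[
z\mapsto\int_Q\Big(G(u)-\frac12|\nabla u|^2\Big)+|\nabla'u|^2\ud x'
\]
is integrable and has derivative $\int_Q(G'(u)-\Delta u)u_z\ud x'=0$, so it vanishes. Hence $\nabla'u=0$ and $\frac12u_z^2=G(u)$, and we conclude by uniqueness for $u''=G'(u)$.
\end{proof}

In particular $D>0$ whenever $u\in\X$ and $\E>0$. Finally, the operator $-\partial_z^2+G''(v_c)$ on $\R$ has the positive zero mode $v_c'$ and essential spectrum $[2,\infty)$. It is therefore nonnegative, and $0$ is a simple isolated eigenvalue. Writing $g=\bar g+(g-\bar g)$ and using the Poincar\'e inequality on $Q$, we recover the linear estimate of \cite[Section 3]{DGS}:
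\begin{equation}\label{gap}
\int_S|\nabla g|^2+G''(v_c)g^2\ges\|g\|_{H^1}^2\qquad\text{if }\int_Sgv_c'=0 .
\end{equation}

\section{The energy and dissipation estimates}\label{sec:static}

\subsection{States close to a kink}

\begin{lemma}\label{near}
There is $\e_0\in(0,1)$ such that, if $u\in\X$ satisfies
\begin{equation}\label{close}
\E(u)\le\e_0\qquad\text{or}\qquad\dist_{L^\infty}(u,\K)\le\e_0,
\end{equation}
then $\E\sim\|f_c\|_{H^1}^2+\|f_c\|_{L^4}^4$. If also $D<\infty$, then $\int_Sf_c\mu\sim\E$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\E&=\int_S\tfrac12|\nabla f_c|^2+\tfrac12G''(v_c)f_c^2+v_cf_c^3+\tfrac14f_c^4,\\
\int_Sf_c\mu&=\int_S|\nabla f_c|^2+G''(v_c)f_c^2+3v_cf_c^3+f_c^4 .
\end{align*}
By \eqref{gap} and Lemma \ref{cubic}, it is enough to show that $\|f_c\|_{\ul}$ is small with $\e_0$.

Suppose that $\|u-v_a\|_{L^\infty}\le\e_0$. From $\int_Suv_c'=0$ we get $|\int_\R v_av_c'|\le2\e_0$. This integral is an odd function of $c-a$ with positive derivative. Hence $|c-a|\les\e_0$ and $\|f_c\|_{L^\infty}\les\e_0$.

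Suppose that $\E\le\e_0$. With $b:=u_z-(1-u^2)/\sqrt2$ we have $2\E=\int_S|\nabla'u|^2+b^2$, so $g:=u-w$ satisfies $\|g\|_{L^2}^2\les\E$. Let $a$ be a zero of $w$. Then $\phi:=w-v_a$ solves
\[
\phi'=-\tfrac1{\sqrt2}(2v_a+\phi)\phi+\bar b-\tfrac1{\sqrt2}\overline{g^2},\qquad\phi(a)=0 .
\]
If $|\phi|\le\frac12$ and $|z-a|\ge1$, then $(2v_a+\phi)/\sqrt2$ has the sign of $z-a$ and modulus at least $\frac12$. On the maximal interval around $a$ where $|\phi|\le\frac12$, we thus have $|\phi|\les e^{-|\cdot|/2}*(|\bar b|+\overline{g^2})$. The right-hand side is $O(\E^{1/2})$ in $L^2\cap L^\infty$. So this interval is $\R$, and $\|f_c\|_{L^2}\le\|u-v_a\|_{L^2}\les\E^{1/2}$.
\end{proof}

\subsection{States with small dissipation}

In the rest of this section $u\in\X$ and $\E(u)\le\overline\E$. Since $(|u|-1)^2\le4G(u)$, the Poincar\'e inequality on $Q$ gives
\begin{equation}\label{basic}
\|u-w\|_{L^2}+\big\||w|-1\big\|_{H^1}+\|w\|_{L^\infty}\les1 .
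\end{equation}
If $D\le1$, Lemma \ref{mu} also gives
\begin{equation}\label{basicmu}
\|\bmu\|_{L^2}\les1,\qquad\|\bmu'\|_{L^2}+\|\mu-\bmu\|_{L^2}\les D^{\frac12},\qquad\|\bmu\|_{L^\infty}\les D^{\frac14}.
\end{equation}

\begin{proposition}\label{structure}
There is $D_*\in(0,1)$, depending on $d,L,\overline\E$, such that the following holds if $0<D\le D_*$. The function $w$ has an odd number $N\les1$ of zeros $z_1<\dots<z_N$. It has sign $\sigma_j:=(-1)^{j+1}$ on $I_j:=(z_j,z_{j+1})$, where $z_0:=-\infty$ and $z_{N+1}:=\infty$. Set $\sigma:=\sgn w$ and $\tau(z):=\max_{1\le j\le N}e^{-|z-z_j|/2}$. Then:
\begin{itemize}
\item[(a)] $w=\chi+\kappa\bmu+\rho$, where the functions $\chi,\kappa,\rho$ satisfy
\[
|\chi|\le1,\qquad|\chi-\sigma|\les\tau,\qquad|\chi|\le\tfrac34\ \text{ on each }[z_j-1,z_j+1],\qquad\kappa\sim1,\qquad\|\rho\|_{L^2}^2\les D.
\]
\item[(b)] There are numbers $0\le a_j\les e^{-|I_j|/2}+D^{1/2}$, with $a_0=a_N=0$, such that
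\[
2\sigma_j\bmu(z_j)=a_j-a_{j-1}+O(D^{\frac12})\qquad\text{for }1\le j\le N.
\]
\item[(c)] $|I_j|\ge\ell:=\frac1{25}\log\frac1D\ge1$ for all $j$.
\item[(d)] $|E(u)-Nm_0|\les\|\bmu\|_{L^2}^2+\max_j|\bmu(z_j)|+D^{1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} Let $\eta$ be small and $R$ large. We claim that, if $D_*$ is small, then $\|u-w\|_{\ul}\le\eta$, and on every interval of length $2R$ the function $w$ is $\eta$-close in $C^1$ to an element of $\{1,-1\}\cup\K\cup(-\K)$.

Indeed, let $u_n$ be arbitrary translates of states with $\E\le\overline\E$ and $D\to0$. They are bounded in $H^1_{\rm loc}\cap L^4_{\rm loc}$, so a subsequence converges in $L^3_{\rm loc}$. By \eqref{basicmu}, $\mu_n\to0$ in $L^2_{\rm loc}$, and Lemma \ref{rigid} applies to the limit. Since $w_n''=\overline{G'(u_n)}-\bmu_n$ converges in $L^1_{\rm loc}$, the $w_n$ converge in $C^1_{\rm loc}$. The claim follows.

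Consequently $|w|,|w'|\le2$, the zeros of $w$ are far apart, and $|w'(z_j)|$ is close to $1/\sqrt2$. Moreover, $|w|\le\frac23$ within distance $1$ of a zero and $|w|\ge\frac12$ elsewhere. The number $N$ is odd because $w(\pm\infty)=\pm1$, and $N\les1$ by \eqref{basic}.

\emph{Step 2: Reduction to one dimension.} For $g:=u-w$, \eqref{weak} gives
\[
\int_S|\nabla g|^2+G''(w)g^2+3wg^3+g^4=\int_Sg(\mu-\bmu)\les\|g\|_{L^2}D^{\frac12}.
\]
Choose $\zeta_i(z)$ supported in intervals of length $2R$, with $\sum\zeta_i^2=1$ and $\sum(\zeta_i')^2\les R^{-2}$. Step 1 and the nonnegativity of $-\partial_z^2+G''(v_a)$ give
\[
\int_Sg_z^2+G''(w)g^2=\sum_i\int_S(\zeta_ig)_z^2+G''(w)(\zeta_ig)^2-(\zeta_i')^2g^2\ge-C(\eta+R^{-2})\|g\|_{L^2}^2 .
\]
As $\|g\|_{L^2}\les\|\nabla'g\|_{L^2}$ and $G''\ge-1$, we obtain $\int_S|\nabla g|^2+G''(w)g^2\ges\|g\|_{H^1}^2$. Lemma \ref{cubic} now yields $\|g\|_{H^1}^2+\|g\|_{L^4}^4\les D$. Expanding $G$ and $G'$ around $w$ and using $\bar g=0$, we find
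\begin{equation}\label{oned}
|E(u)-E(w)|\les D,\qquad\nu:=G'(w)-w''=\bmu+r,\qquad\|r\|_{L^1}\les D,
\end{equation}
with $r=-3w\overline{g^2}-\overline{g^3}$.

\emph{Step 3: Proof of} (a). On $I_j$, the functions $\alpha_\pm:=(1-w^2)/\sqrt2\pm\sigma_jw'$ satisfy
\[
\alpha_\pm'=\mp\big(\sqrt2|w|\alpha_\pm+\sigma_j\nu\big).
\]
Let $K(z,s):=\exp(-\sqrt2|\int_s^zw|)$, so that $e^{-3|z-s|}\le K(z,s)\les e^{-|z-s|/2}$ on $I_j\times I_j$. For $s_1\le z\le s_2$ in $\overline{I_j}$,
\begin{equation}\label{duh}
\begin{aligned}
\alpha_+(z)&=K(z,s_1)\alpha_+(s_1)-\sigma_j\int_{s_1}^zK(z,s)\nu(s)\ud s,\\
\alpha_-(z)&=K(z,s_2)\alpha_-(s_2)-\sigma_j\int_z^{s_2}K(z,s)\nu(s)\ud s .
\end{aligned}
\end{equation}
Since $\alpha_\pm$ are bounded, we may also take $s_1=-\infty$ in $I_0$ and $s_2=\infty$ in $I_N$, dropping the corresponding boundary term.

Take $s_1=z_j$ and $s_2=z_{j+1}$. At finite endpoints, $\alpha_+(z_j)$ and $\alpha_-(z_{j+1})$ lie in $[1,\frac32]$. Add the two identities and divide by $\sqrt2(1+|w|)$. This gives
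\[
w(z)=\sigma_j(1-\theta(z))+\frac{1}{\sqrt2(1+|w(z)|)}\int_{I_j}K(z,s)\nu(s)\ud s,
\]
where the contribution $\theta$ of the boundary terms satisfies $0\le\theta\les\tau$. As $I_j$ is long, at most one of $K(z,z_j)$, $K(z,z_{j+1})$ exceeds $\frac12$, so $\theta\le2$. We set
\[
\chi:=\sigma_j(1-\theta),\qquad\kappa(z):=\frac1{\sqrt2(1+|w(z)|)}\int_{I_j}K(z,s)\ud s\sim1 .
\]
The remainder satisfies $|\rho|\les e^{-|\cdot|/2}*(|\bmu'|+|r|)$, which is $O(D^{1/2})$ in $L^2\cap L^\infty$. Finally $|\chi|\le|w|+CD^{1/4}\le\frac34$ within distance $1$ of a zero.

\emph{Step 4: Proof of} (b) \emph{and} (c). The discrepancy $\xi:=G(w)-\frac12(w')^2$ vanishes at $\pm\infty$ and satisfies $\xi'=\nu w'$. For $0<j<N$ pick a critical point $p_j\in I_j$ of $w$, and put $p_0:=-\infty$, $p_N:=\infty$. Then $\xi_j:=\xi(p_j)=G(w(p_j))\ge0$. For $0<j<N$ we have $|\alpha_\pm(p_j)|=\sqrt{2\xi_j}$, and the integrals in \eqref{duh} are $O(D^{1/4})$. Starting \eqref{duh} at the endpoint of $I_j$ which is farther from $p_j$, we get
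\begin{equation}\label{xi}
e^{-3|I_j|}-CD^{\frac14}\le\sqrt{2\xi_j}\les e^{-|I_j|/4}+D^{\frac14}.
\end{equation}
Let $P_j:=\xi_j-\bmu(p_j)(w(p_j)-\sigma_j)$, so that $P_0=P_N=0$. On $(p_{j-1},p_j)$ the function $\sigma$ has a single jump, of size $2\sigma_j$ at $z_j$. Integrating $\xi'=(\bmu+r)w'$ by parts and using \eqref{basic}, \eqref{basicmu} and \eqref{oned}, we find
\[
P_j-P_{j-1}=2\sigma_j\bmu(z_j)+\int_{p_{j-1}}^{p_j}rw'-\bmu'(w-\sigma)\ud z=2\sigma_j\bmu(z_j)+O(D^{\frac12}).
\]
Moreover $|P_j-\xi_j|\le2\|\bmu\|_{L^\infty}\xi_j^{1/2}\le\frac12\xi_j+CD^{1/2}$. Hence $a_j:=(P_j)_+$ differs from $P_j$ by $O(D^{1/2})$, and (b) follows from \eqref{xi}. We also obtain
\begin{equation}\label{xi2}
\xi_j\les a_j+D^{\frac12}\les\max_i|\bmu(z_i)|+D^{\frac12}\les D^{\frac14}.
\end{equation}
With \eqref{xi} this gives $e^{-3|I_j|}\les D^{1/8}$, which implies (c) for small $D_*$.

\emph{Step 5: Proof of} (d). Let $\phi(s):=\int_0^s(1-y^2)/\sqrt2\ud y$. Then
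\[
\tfrac12(w')^2+G(w)=\tfrac12\alpha_\pm^2\mp\big(\phi(|w|)\big)',\qquad\phi(|w(p_j)|)=\tfrac12m_0+O(\xi_j).
\]
We use the upper sign on $(p_j,z_{j+1})$ and the lower sign on $(z_j,p_j)$. By \eqref{duh} started at $p_j$, the integral of the corresponding $\alpha_\pm^2$ is $O(\xi_j+\|\bmu\|_{L^2}^2+D^2)$. We sum over these $2N$ intervals and use \eqref{xi2} and \eqref{oned}.
\end{proof}

\subsection{One-sided estimates}

In the setting of Proposition \ref{structure} we define
\[
M^-(z):=2\big|\{s<z:w(s)>0\}\big|,\qquad M^+(z):=2\big|\{s>z:w(s)<0\}\big| .
\]
On a negative interval $I_k$, that is for $k$ even, $M^-$ takes a constant value $M_k$, which we call the \emph{height} of $I_k$. We have $M_0=0$, and the heights of distinct negative intervals differ by at least $2\ell$. We call $I_k$ \emph{wide} if $|I_k|\ge25\ell$. In particular $I_0$ is wide. The symmetry $u(x',z)\mapsto-u(x',-z)$ exchanges $M^-$ with $M^+$ and negative with positive intervals. Every statement below thus has a mirror image, in which $(w+1)\bmu$ is replaced by $(w-1)\bmu$.

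\begin{lemma}\label{onesided}
Let $0<D\le D_*$ and $\omega:=\mathbf 1_{\{w>0\}}+\tau^{1/2}$. If $I_k$ is a wide negative interval, then a.e.\ on $\R$
\[
(w+1)\bmu\ge\tfrac1C\bmu^2+(1+\chi)|\bmu|-C\rho^2-C\omega\,\big(1+|M^--M_k|\big)^{\frac12}D^{\frac12}.
\]
\end{lemma}
\begin{proof}
Since $(w+1)\bmu=(1+\chi)\bmu+\kappa\bmu^2+\rho\bmu$, it suffices to prove
\begin{equation}\label{negpart}
(1+\chi)\bmu_-\les\omega\,\big(1+|M^--M_k|\big)^{\frac12}D^{\frac12}.
\end{equation}
We use Proposition \ref{structure}(b). As $I_k$ is wide, $a_k\les D^{1/2}$. If $I_i$ is a bounded positive interval, then
\[
|a_{i+1}-a_{i-1}|\le2|\bmu(z_i)-\bmu(z_{i+1})|+CD^{\frac12}\les|I_i|^{\frac12}D^{\frac12}.
\]
Thus $a_l\les(1+|M_l-M_k|)^{1/2}D^{1/2}$ for every even $l$. Each zero $z_j$ is an endpoint of a negative interval $I_l$, and since all $a_i$ are nonnegative,
\[
2\bmu(z_j)\ge-a_l-CD^{\frac12}\ge-C\big(1+|M^-(z_j)-M_k|\big)^{\frac12}D^{\frac12}.
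\]
For a general point we use $\bmu(z)\ge\bmu(z_j)-|z-z_j|^{1/2}D^{1/2}$. If $w(z)>0$, we choose the endpoint $z_j$ of its interval which lies between $z$ and $I_k$. Then both $|z-z_j|$ and $|M^-(z_j)-M_k|$ are at most $|M^-(z)-M_k|$. If $w(z)<0$, we choose the nearest zero. Then $M^-(z_j)=M^-(z)$ and $1+\chi(z)\les\tau(z)=e^{-|z-z_j|/2}$. In both cases \eqref{negpart} follows.
\end{proof}

We now bring in the distance. For every $u\in\X$ there is a unique $U\in H^1(\R)$ with $U'=w-\sgn z$. The function $v_0-\sgn z$ has a primitive in $L^2$, and $\|u-w\|_{\dot H^{-1}}\les\|u-w\|_{L^2}$. Therefore \eqref{basic} gives
\begin{equation}\label{UH}
1+\|U\|_{L^2}^2\sim1+H,\qquad\|U'\|_{L^\infty}\les1 .
\end{equation}
We set $V^\mp:=U+|z|\pm z$. Then $(V^\mp)'=w\pm1$, $V^\mp(\mp\infty)=0$ and $U=\min(V^-,V^+)$.

\begin{lemma}\label{alg}
There are $C_1\ge2$ and $B_*\ge2$, depending on $d,L,\overline\E$, with the following property. Let $0<D\le D_*$ and $B\ge\max(\|U\|_{L^2}^2,B_*)$, and set
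\[
\delta:=\begin{cases}C_1B^{1/4}&\text{if }D>B^{-4},\\ C_1&\text{if }D\le B^{-4},\end{cases}
\qquad\qquad J:=\int_{\{U\le C_1\}}\bmu^2\ud z .
\]
Then
\begin{gather}
\|\bmu\|_{L^2}^2+|E(u)-Nm_0|\les(BD)^{\frac12},\label{loj}\\
\|V^\pm-M^\pm\|_{L^\infty}\le\delta.\label{stair}
\end{gather}
If moreover $\E\ge\e_0$ and $D\le B^{-4}$, then
\begin{equation}\label{loj2}
\log\frac1D\les B^{\frac13},\qquad|E(u)-Nm_0|\les J+\frac{(BD)^{\frac12}}{\log(1/D)} .
\end{equation}
\end{lemma}
\begin{proof}
Call an interval \emph{misplaced} if $zw(z)<0$ on it. There $U$ is monotone with $|U'|\ge1$, so misplaced intervals have length $O(B^{1/3})$.

\emph{Proof of \eqref{loj}.} By this remark, $M^-(0)+\int_{-\infty}^0\omega\les B^{1/3}$. We integrate Lemma \ref{onesided} with $k=0$ over $z<0$, and its mirror image over $z>0$. Since $\int U'\bmu=-\int U\bmu'\le(BD)^{1/2}$, we get
\[
\|\bmu\|_{L^2}^2+\int_\R|\chi-\sgn z|\,|\bmu|\ud z\les(BD)^{\frac12}.
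\]
As $|\chi|\le\frac34$ on $[z_j-1,z_j+1]$, this yields $|\bmu(z_j)|\les(BD)^{1/2}$. Now apply Proposition \ref{structure}(d).

\emph{Proof of \eqref{stair}.} It is enough to bound $\int_I(w-\sigma)$ for all bounded intervals $I$. Since $N\les1$, we may assume that $w$ and $z$ have constant signs on $I$. Let $X\ge B^{1/2}$. By Proposition \ref{structure}(a),
\[
\int_{I'}|w-\sigma|\les1+X^{\frac12}\big(\|\bmu\|_{L^2}+D^{\frac12}\big)\qquad\text{whenever }|I'|\les X .
\]
This applies to $I$ if $I$ is misplaced or $|I|\le X$. Otherwise $w-\sigma=U'$ on $I$, and each endpoint of $I$ is within distance $X$ of a point of $I$ where $U^2\le B/X$. In all cases
\[
\Big|\int_I(w-\sigma)\Big|\les1+X^{\frac12}\big(\|\bmu\|_{L^2}+D^{\frac12}\big)+(B/X)^{\frac12}.
\]
For $X=B^{1/2}$ this is $O(B^{1/4})$. If $D\le B^{-4}$ and $X=B$, it is $O(1)$ by \eqref{loj}. This fixes $C_1$, independently of $B_*$.

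\emph{Proof of \eqref{loj2}.} For large $B_*$ we have $\ell\ge C_1$, and \eqref{loj} together with $\E\ge\e_0$ excludes $N=1$. So $N\ge3$. Then $I_1$ is misplaced if $z_2\le0$, and $I_2$ is misplaced otherwise. Hence $\ell\les B^{1/3}$, which is the first claim.

On $(z_1+\ell,z_N-\ell)$ we have $M^\pm\ge2\ell$, so $U\ge\ell$ by \eqref{stair}. Therefore
\[
R:=z_N-z_1\le2\ell+B\ell^{-2}\les B\ell^{-2}.
\]
Summing Proposition \ref{structure}(b) over $j$ gives $\sum_j\sigma_j\bmu(z_j)=O(D^{1/2})$, while $\sum_{j=1}^N\sigma_j=1$. The oscillation of $\bmu$ on $[z_1,z_N]$ is at most $(RD)^{1/2}$, so $|\bmu|\les(RD)^{1/2}$ there. Outside $[z_1,z_N]$ we have $\min(M^-,M^+)=0$ and hence $U\le C_1$. Proposition \ref{structure}(d) now gives
\[
|E(u)-Nm_0|\les J+R^2D+(RD)^{\frac12}\les J+(BD)^{\frac12}\ell^{-1},
\]
where we used $R^3D\les1$.
\end{proof}

\section{The main relaxation estimates}\label{sec:relax}

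The two stages of the evolution are covered by the following propositions. The constants in the first one depend on $d$ and $L$ only.

\begin{proposition}\label{late}
If a solution satisfies \eqref{close} on $[0,T]$, then for $t\in(0,T]$
\[
H\les\G_0,\qquad c^4\les\G_0\E,\qquad\|f_c\|_{H^1}^2\les\E\les\G_0t^{-1},\qquad\|u-v_0\|_{H^1}^2\les\G_0t^{-\frac12}.
\]
\end{proposition}

\begin{proposition}\label{early}
Let $u$ be a solution with $\E_0\le\overline\E$, and let $\E(u(T))\ge\e_0$. Then
\[
\sup_{[0,T]}H\les1+H_0,\qquad\log(1+T)\les(1+H_0)^{\frac13}.
\]
If $\overline\E<2m_0$, then $T\les1+H_0$.
\end{proposition}

\begin{proof}[Proof of the general estimates and of \textup{(i)} in Theorem \ref{main}]
Let $t_*:=\inf\{t:\E(u(t))\le\e_0\}$. If $t_*=0$, Proposition \ref{late} gives everything. Otherwise $1+H_0\les\G_0$, and Proposition \ref{early} shows that $T_*:=2t_*$ satisfies \eqref{waiting} and that $H\les\G_0$ on $[0,t_*]$. Proposition \ref{late}, started at $t_*$, gives $H\les\G_0$ for $t\ge t_*$ and \eqref{rates} for $t>T_*$.

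Let $\overline\E<2m_0$. It remains to prove \eqref{rates} for $t\le2t_*\les\G_0$. By \eqref{interp}, $\|u-v_0\|_{H^1}^2\les\G_0^{1/2}\les\G_0t^{-1/2}$. For the other estimate we only need $\|f_c\|_{L^2}\les1$. Let
\[
Z_\pm:=\{z:\|u(\cdot,z)\mp1\|_{L^2(Q)}\le\eta\}.
\]
By \eqref{basic}, the complement of $Z_+\cup Z_-$ has measure $O(\eta^{-2})$. Suppose that a point of $Z_+$ lies to the left of a point of $Z_-$. For $x'$ outside a set of measure $2\eta$, the function $u(x',\cdot)$ then comes $\eta^{1/2}$-close to $-1,1,-1,1$, in this order. Since $\frac12u_z^2+G(u)\ge|u_z|\sqrt{2G(u)}$, this forces $E(u)\ge3m_0-C\eta$, which is impossible for small $\eta$. Hence some $a\in\R$ separates $Z_-$ on the left from $Z_+$ on the right, and \eqref{basic} gives $\|f_c\|_{L^2}\le\|u-v_a\|_{L^2}\les1$.
\end{proof}

\subsection{Relaxation close to a kink}

The next proof is a version of the ODE argument of \cite{OW,DGS} which requires no differential inequality for $D$.

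\begin{proof}[Proof of Proposition \ref{late}]
Let $B:=\sup_{[0,T]}H+\E_0+\E_0^3$. We may assume $\E>0$, since $\E=0$ forces $u=v_0$. Testing $v_0-v_c=f_c-(u-v_0)$ with $e^{-|z|/X}$ and using Lemma \ref{near}, we get
\[
c^2\les H/X+X\E\qquad\text{for all }X\ge1+|c| .
\]
We take first $X=1+|c|$ and then $X=1+|c|+(H/\E)^{1/2}$. By Young's inequality,
\begin{equation}\label{shift}
|c|^3+(1+c^2)\E\les B,\qquad c^4\les B\E .
\end{equation}
By \eqref{weak}, $\int_S\mu v_c'=\int_S\mu_zf_c$. Consequently
\begin{equation}\label{mode}
\Big|\int_S\mu v_s'\Big|\les\big(\E^{\frac12}+|s-c|^{\frac12}\big)D^{\frac12}\qquad\text{for all }s\in\R.
\end{equation}
Since $v_0-v_c=\int_0^cv_s'\ud s$, Lemma \ref{near} gives
\[
\tfrac1C\E\le\int_Sf_c\mu\le\int_S(u-v_0)\mu+C\big(|c|\E^{\frac12}+|c|^{\frac32}\big)D^{\frac12}.
\]
On the one hand, this and \eqref{shift} imply $\E\les(BD)^{1/2}$, and thus $\E\les B/t$ by \eqref{diff}. On the other hand, by \eqref{diff} and Young's inequality,
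\[
\frac{\ud H}{\ud t}\les c^2D+|c|^{\frac32}D^{\frac12}\les\big(B^{\frac23}+B^{\frac78}\E^{-\frac58}\big)D,
\]
where we used \eqref{shift} and $D^{-1/2}\les B^{1/2}/\E$. Integration gives $B\les\G_0+B^{2/3}\E_0+B^{7/8}\E_0^{3/8}$, so $B\les\G_0$. Finally $\|u-v_0\|_{H^1}^2\les\E+c^2\les(\G_0\E)^{1/2}$.
\end{proof}

\subsection{The waiting time}

Let $u$ and $T$ be as in Proposition \ref{early}. We set
\[
B:=\max\Big(\sup_{[0,T]}\|U\|_{L^2}^2,B_*\Big)<\infty,\qquad B_0:=1+H_0,\qquad\T:=\{t\in[0,T]:D\le D_*\}.
\]
Our goal is $B\les B_0$. For $t\in\T$ we use the notation of Section \ref{sec:static} with this value of $B$. All errors will be measured by
\[
\Theta:=B^{\frac12}+\int_\T(\delta D)^{\frac12}\ud t .
\]
We have $U\in H^1(0,T;L^2)$ and $U_t=\bmu'$. Since $\int_0^TD\ud t\le\overline\E$,
\begin{equation}\label{bad}
\int_{[0,T]\setminus\T}(BD)^{\frac12}\ud t\les B^{\frac12}\le\Theta .
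\end{equation}

The first lemma controls $U$ where it is bounded from above. Let $\Psi\in C^1(\R)$ be equal to $s^2/2$ for $s\le C_1$ and affine for $s\ge C_1$.

\begin{lemma}\label{far}
We have $\displaystyle\sup_{[0,T]}\int_\R\Psi(U)\ud z+\int_\T J\ud t\les B_0+B^{\frac14}\Theta$.
\end{lemma}
\begin{proof}
For a.e.\ $t$,
\[
\frac{\ud}{\ud t}\int_\R\Psi(U)=\int_\R\Psi'(U)\bmu'=-\int_{\{U\le C_1\}}U'\bmu ,
\]
and the middle term is at most $(BD)^{1/2}$. Let $t\in\T$. On the set $\{z<0,\,U\le C_1\}$ we have $U'=w+1$ and, by \eqref{stair}, $M^-\le2\delta$. In particular, the integral of $\omega$ over this set is $O(\delta)$. Lemma \ref{onesided} with $k=0$ and its mirror image give
\[
\frac{\ud}{\ud t}\int_\R\Psi(U)\le-\tfrac1CJ+C\delta^{\frac32}D^{\frac12}.
\]
We integrate, using $\delta\les B^{1/4}$ and \eqref{bad}.
\end{proof}

The second lemma controls the large values of $U$ and is the central step of the proof.

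\begin{lemma}\label{area}
For all $Y>0$ and $t\in[0,T]$,
\[
\int_\R\big(U(t)-Y-1\big)_+\ud z\les\int_\R\Big(U(0)-\frac Y8\Big)_+\ud z+Y^2+\Theta .
\]
\end{lemma}
\begin{proof}
Let $\Phi\in C^1(\R)$ vanish on $(-\infty,0]$ and satisfy $\Phi''=\mathbf 1_{(0,1)}$. For $y=(y^-,y^+)\in[0,Y]^2$ put
\[
U_y:=\min(V^--y^-,V^+-y^+)\le U,\qquad A(y,t):=\int_\R\Phi(U_y(t))\ud z .
\]
Let $\Lambda_0$ be $15$ times the upper bound for $N$ in Proposition \ref{structure}. With $q(s):=s(2Y-s)$ and a number $\Lambda\ge\Lambda_0$ to be chosen, define
\[
F(t):=\min_{y\in[0,Y]^2}\Big(A(y,t)+\Lambda q(y^-)+\Lambda q(y^+)\Big).
\]
Since $U_y-U$ does not depend on time and $0\le\Phi'(U_y)\le U_+$, we have
\begin{equation}\label{dA}
\partial_tA=\int_\R\Phi'(U_y)\bmu'=-\int_{\{0<U_y<1\}}U_y'\bmu,\qquad|\partial_tA|\le(BD)^{\frac12}.
\end{equation}
This holds simultaneously for all $y$, at a.e.\ time. So $F$ is absolutely continuous, and for a.e.\ $t$ we have $F'(t)=\partial_tA(y,t)$ for every minimizer $y$. In Steps 1 and 2 we fix such a time $t\in\T$ with
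\begin{equation}\label{Fsmall}
F(t)<\tfrac34\Lambda Y^2=\Lambda q(Y/2),
\end{equation}
and a minimizer $y$. Then $y^\pm<Y/2$.

\emph{Step 1: There is a wide negative interval $I_k$ with $|M_k-y^-|\le8\delta$.} If $y^-\le6\delta$ we take $k=0$, so assume $y^->6\delta$. Let $1\le r\le y^-$. The points $(y^-\pm r,y^+)$ are admissible, and minimality gives
\[
A((y^-+r,y^+),t)+A((y^--r,y^+),t)-2A(y,t)\ge2\Lambda r^2 .
\]
For fixed $z$, the integrand of $A$ is the minimum of the convex function $y^-\mapsto\Phi(V^-(z)-y^-)$ and a constant. Its second difference is therefore at most that of the convex function. The latter is at most $r$, and it vanishes unless $|V^-(z)-y^-|\le r+1$. Hence
\[
\big|\{z:|V^-(z)-y^-|\le r+1\}\big|\ge2\Lambda r\ge30Nr .
\]
On positive intervals $(V^-)'\ge1$, so these contribute at most $4Nr$ to the measure. It follows from this and \eqref{stair} that there is a negative interval $I_{k(r)}$ with
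\[
|I_{k(r)}|\ge25r,\qquad|M_{k(r)}-y^-|\le r+2\delta .
\]
If $\ell\le6\delta$, then $k=k(\ell)$ has the required properties. Let $\ell>6\delta$. From $|M_{k(1)}-y^-|\le3\delta$ we get $M_{k(1)}>0$, so $M_{k(1)}\ge2\ell$ and $y^-\ge\ell$. Thus $k(\ell)$ is defined, and $|M_{k(\ell)}-M_{k(1)}|\le\ell+5\delta<2\ell$. This forces $k(\ell)=k(1)$, and this index has the required properties.

\emph{Step 2: $F'(t)\les(\delta D)^{1/2}$, uniformly in $\Lambda$ and $Y$.} For $z<(y^--y^+)/2$ we have $U_y=V^--y^-$ and $U_y'=w+1$. On the set $\{0<V^--y^-<1\}$, Step 1 and \eqref{stair} give $|M^--M_k|\le10\delta$. This set meets each positive interval in length at most $1$, so the integral of $\omega$ over it is $O(1)$. By Lemma \ref{onesided}, the contribution of $z<(y^--y^+)/2$ to \eqref{dA} is at most $C(\delta D)^{1/2}$. The other half-line is treated by symmetry.

\emph{Step 3: Conclusion.} By Step 2, \eqref{dA} and \eqref{bad}, we have $F(t)\le F(0)+C_2\Theta$ as long as \eqref{Fsmall} holds, with $C_2$ independent of $\Lambda$ and $Y$. Let $A_0:=\int(U(0)-Y/8)_+$ and choose $\Lambda$ by
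\[
\Lambda Y^2=\Lambda_0Y^2+4A_0+4C_2\Theta .
\]
The competitor $y=(Y/8,Y/8)$ gives $F(0)\le A_0+\frac12\Lambda Y^2$, and so $F(0)+C_2\Theta<\frac34\Lambda Y^2$. By continuity, \eqref{Fsmall} holds on all of $[0,T]$. Since $A$ is nonincreasing in $y^\pm$,
\[
\int_\R(U(t)-Y-1)_+\le A((Y,Y),t)\le F(t)\le\Lambda Y^2 .\qedhere
\]
\end{proof}

It remains to estimate the error.

\begin{lemma}\label{theta}
We have $\Theta\les B^{5/8}\log B+B^{1/6}B_0^{1/2}$.
\end{lemma}
\begin{proof}
Let $\tilde\E:=\dist(E(u),m_0\Z)\le\frac12$. Using the energy as integration variable, we have
\begin{equation}\label{cov}
\int_0^T\phi(\tilde\E)D\ud t\les\int_0^{1/2}\phi(s)\ud s\qquad\text{for every continuous }\phi\ge0 .
\end{equation}
On $\T_1:=\T\cap\{D>B^{-4}\}$, \eqref{loj} gives $\tilde\E+B^{-2}\les(BD)^{1/2}$. Hence
\[
\int_{\T_1}(\delta D)^{\frac12}\ud t\les B^{\frac18}B^{\frac12}\int_0^T\frac{D}{\tilde\E+B^{-2}}\ud t\les B^{\frac58}\log B .
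\]
On $\T\setminus\T_1$ we have $\delta=C_1$. By \eqref{loj2}, on this set $D\ge\e:=\exp(-CB^{1/3})$, where we may assume $\e\le\frac12$, and
\[
\beta:=\tilde\E+\e\les J+\frac{(BD)^{\frac12}}{\log(1/D)} .
\]
Let $\T_2$ be the part of $\T\setminus\T_1$ where $J$ is the larger of the two terms, and let $\T_3$ be the rest. By the Cauchy-Schwarz inequality, Lemma \ref{far} and \eqref{cov},
\[
\int_{\T_2}D^{\frac12}\ud t\les\Big(\int_\T J\ud t\Big)^{\frac12}\Big(\int_0^T\frac D\beta\ud t\Big)^{\frac12}\les\big(B_0+B^{\frac14}\Theta\big)^{\frac12}B^{\frac16}.
\]
On $\T_3$ we have $\beta\log(2/\beta)\les(BD)^{1/2}$. Indeed, if $\beta\ge D$ then $\log(2/\beta)\les\log(1/D)$, and otherwise $\beta\log(2/\beta)\les\beta^{1/2}\le D^{1/2}$. By \eqref{cov},
\[
\int_{\T_3}D^{\frac12}\ud t\les B^{\frac12}\int_0^T\frac{D}{\beta\log(2/\beta)}\ud t\les B^{\frac12}\log B .
\]
Altogether $\Theta\les B^{5/8}\log B+B^{1/6}B_0^{1/2}+B^{7/24}\Theta^{1/2}$. We conclude by Young's inequality, since $\frac7{12}<\frac58$.
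\end{proof}

\begin{proof}[Proof of Proposition \ref{early}]
Let $h:=B_0^{1/3}+\Theta^{1/2}$. Lemma \ref{area} with $Y=h$ gives
\[
\int_\R(U(t)-h-1)_+\les B_0/h+h^2\les h^2 .
\]
By the Lipschitz bound in \eqref{UH}, it follows that $U\le Ch$. Integrating Lemma \ref{area} over $Y\in(0,Ch)$ then yields $\int(U(t)-1)_+^2\les B_0+h^3$. We have $s^2\les\Psi(s)+(s-1)_+^2$ and $B^{1/4}\le\Theta^{1/2}$. Lemmas \ref{far} and \ref{theta} thus give
\[
B\les B_0+\Theta^{\frac32}\les B_0+B^{\frac{15}{16}}(\log B)^{\frac32}+B^{\frac14}B_0^{\frac34}.
\]
Hence $B\les B_0$, and the bound on $H$ follows from \eqref{UH}.

By \eqref{loj2}, $D\ge\exp(-CB_0^{1/3})$ a.e.\ on $[0,T]$. As $\int_0^TD\ud t\le\overline\E$, the bound on $T$ follows. If $\overline\E<2m_0$, then $E(u)$ stays at a fixed distance from the odd multiples of $m_0$ on $[0,T]$. In this case \eqref{loj} gives $D\ges1/B_0$, and so $T\les B_0$.
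\end{proof}

\section{Global existence and regularity}\label{sec:exist}

\begin{proposition}\label{exist}
For every $u_0\in\X$, problem \eqref{CH} has a unique solution, and \eqref{diff} holds.
\end{proposition}
\begin{proof}
The functional $f\mapsto E(v_0+f)$ is proper and lower semicontinuous on the Hilbert space $\dot H^{-1}$. By $G''\ge-1$ and \eqref{interp}, its second variation in a direction $g$ is at least
\[
\|\nabla g\|_{L^2}^2-\|g\|_{L^2}^2\ge-\tfrac14\|g\|_{\dot H^{-1}}^2 ,
\]
so it is semiconvex. For such a functional and a datum of finite energy, there is a global curve $f\in H^1_{\rm loc}([0,\infty);\dot H^{-1})$ such that $-f_t$ is a subgradient at $f$ for a.e.\ $t$. Along it, the energy is locally absolutely continuous with derivative $-\|f_t\|_{\dot H^{-1}}^2$; see \cite[Chapter III]{Br}. Write $f_t=\Delta p$ with $\nabla p\in L^2$. Variations in the directions $\operatorname{div}\psi$, with $\psi\in C_c^\infty(S;\R^d)$, show that $\nabla p=\nabla\mu$. Hence $u=v_0+f$ is a solution, and \eqref{diff} holds because $\mu\in H^1$ by Lemma \ref{mu}. By \eqref{weak}, the difference $g$ of two solutions satisfies
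\begin{equation}\label{unique}
\frac12\frac{\ud}{\ud t}\|g\|_{\dot H^{-1}}^2\le\|g\|_{L^2}^2-\|\nabla g\|_{L^2}^2\le\frac14\|g\|_{\dot H^{-1}}^2,
\end{equation}
which gives uniqueness.
\end{proof}

For the regularity statements we use the Duhamel formula, as in \cite[Section 5]{DGS}. For $v\in\K$, the function $f:=u-v$ satisfies
\begin{equation}\label{mild}
f(t)=k(t-s)*f(s)+\int_s^t\Delta k(t-t')*\big(G'(v+f(t'))-G'(v)\big)\ud t' .
\end{equation}
The kernel $k(t)$ of $\partial_t+\Delta^2$ is the periodization of $t^{-d/4}k_1(t^{-1/4}x)$ for a Schwartz function $k_1$. Therefore
\begin{equation}\label{kernel}
\|\nabla^jk(t)\|_{L^r}\le C_j\,t^{-\frac j4-\frac d4(1-\frac1r)}\qquad\text{for }0<t\le1,\ 1\le r\le\infty .
\end{equation}
In particular $\|\nabla\Delta k(t)\|_{L^1}$ is integrable at $t=0$. If $f$ is bounded in $L^2\cap L^\infty$, each application of \eqref{mild} thus gains one derivative in $L^2\cap L^\infty$, and $f$ is smooth for $t>s$.

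\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
If $\|f(s)\|_{L^\infty}$ is small, \eqref{kernel} allows us to solve \eqref{mild} on $[s,s+1]$ by contraction in $L^\infty_t(L^2\cap L^\infty)$, on finitely many short intervals. The fixed point lies in every $H^j$ for $t>s$, and $\|f(t)-f(s)\|_{\dot H^{-1}}\to0$ as $t\downarrow s$. By \eqref{unique} it coincides with $u-v$. We obtain $\eta_0>0$ and $C_3\ge1$, depending on $d$ and $L$, such that
\[
\sup_{t\in[s,s+1]}\|f(t)\|_{L^\infty}+\|\nabla f(s+1)\|_{L^\infty}\le C_3\|f(s)\|_{L^\infty}\qquad\text{if }\|f(s)\|_{L^\infty}\le\eta_0 .
\]
Let $\eta_1:=\min(\eta_0,\e_0/C_3)$ and $\delta_0:=C_3^{-n_0}\eta_1$, with a large integer $n_0$. We claim that $\dist_{L^\infty}(u(n),\K)\le\eta_1$ for all integers $n\ge0$. This is clear for $n\le n_0$. If it holds up to some $n\ge n_0$, then \eqref{close} holds on $[0,n+1]$, and by Proposition \ref{late}
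\[
\|f_c(n+1)\|_{L^2}^2\les\G_0/n_0,\qquad\|\nabla f_c(n+1)\|_{L^\infty}\les1 .
\]
By interpolation, $\|f_c(n+1)\|_{L^\infty}\le\eta_1$ if $n_0$ is large in terms of $d,L,\overline H,\overline\E$. The claim follows. Thus $u$ is bounded and smooth, and Proposition \ref{late} applies for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Applying \eqref{unique} to time translates of $u$, we see that $D$ is locally essentially bounded on $(0,\infty)$. By Lemma \ref{mu}, so is $\|\mu\|_{H^1}$. As $d\le7$, there is $q\ge2$ with $H^1(S)\subset L^q(S)$ and $3q>d$. Testing \eqref{weak} with $\sgn(u)\min((|u|-2)_+,n)^{3(q-1)}$ and letting $n\to\infty$ gives $\|(|u|-2)_+\|_{L^{3q}}^3\les\|\mu\|_{L^q}$. So $f$ is locally bounded in time with values in $L^2\cap L^p$, where $p=3q>d$. By \eqref{mild} and \eqref{kernel}, we can replace $p$ by any $\tilde p\in[p,\infty]$ with $\frac3p-\frac1{\tilde p}<\frac2d$. After finitely many steps we reach $p=\infty$, and smoothness follows.
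\end{proof}

\section{Optimality}\label{sec:sharp}

The data in this section depend on $z$ only. By uniqueness, so do the solutions.

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(a)}]
Let $u_0$ be equal to $v_{-\lambda}$ for $z\le-\lambda/2$, to $-v_0$ for $|z|\le\lambda/2$, and to $v_\lambda$ for $z\ge\lambda/2$. Then $E(u_0)<3m_0$. The function $u_0-v_0$ is odd, and $H_0\sim\lambda^3$. Let $T$ be the first time at which $\|u(T)-u_0\|_{\dot H^{-1}}=1$; it is finite by Theorem \ref{main}. For $t\le T$, the function $u(t)$ has a zero within distance $\lambda/4$ of each of $-\lambda,0,\lambda$. Otherwise $u(t)-u_0$ would have modulus at least $\frac12$ on an interval of length $\lambda/4-1$, which is impossible for large $\lambda$. In particular $\|u(t)-v_{c(t)}\|_{H^1}\ges1$.

Consider an interval $I$ between two consecutive ones of these three zeros, so that $|I|\ge\lambda/2$. If $\max_I|u|\ge1$, the energy in $I$ is at least $m_0$. Otherwise write $\max_I|u|=1-s$ and $\gamma:=G(1-s)\sim s^2$. On $I$ we have $\frac12u_z^2+G(u)\ge|u_z|\sqrt{2(G(u)-\gamma)}+\gamma$. The energy in $I$ is therefore at least
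\[
2\int_0^{1-s}\sqrt{2(G(y)-\gamma)}\ud y+\frac{\gamma\lambda}2\ge m_0-Cs^2\log\frac2s+\frac{\lambda s^2}8\ge m_0-Ce^{-\lambda/C}.
\]
Each of the two outer half-lines carries at least $m_0/2$. Hence $E(u(T))\ge3m_0-Ce^{-\lambda/C}$, and
\[
1=\|u(T)-u_0\|_{\dot H^{-1}}^2\le T\int_0^TD\ud t\le CTe^{-\lambda/C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(b)}]
Fix a nonzero $\psi\in C_c^\infty(0,\infty)$ with $\psi\ge0$, and let $u_0:=v_0+\lambda^{-3/2}\psi'(z/\lambda)$. Then $H_0\sim1$ and $\E_0\les\lambda^{-2}$. By Proposition \ref{late}, $c^4\les\E\les\lambda^{-2}$ at all times. For $\zeta(t,z):=\exp(-|z|/\lambda-2t/\lambda^2)$ we compute
\[
\frac{\ud}{\ud t}\int_\R\zeta(u-v_0)=\lambda^{-2}\int_\R\zeta(\mu-2f_c)-2\lambda^{-2}\int_\R\zeta(v_c-v_0)-\frac2\lambda\zeta(t,0)\mu(t,0).
\]
We have $\mu-2f_c=-f_c''+(G''(v_c)-2)f_c+3v_cf_c^2+f_c^3$. After one integration by parts, the first integral on the right is thus $O(\zeta(t,0)\E^{1/2})$. Moreover $|\mu(t,0)|\les D^{1/2}$ by \eqref{mode}. Therefore
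\[
\Big|\frac{\ud}{\ud t}\int_\R\zeta(u-v_0)\Big|\les e^{-2t/\lambda^2}\big(\lambda^{-3}+\lambda^{-2}|c|+\lambda^{-1}D^{\frac12}\big).
\]
The integral on the left is of order $\lambda^{-1/2}$ at $t=0$ and tends to zero as $t\to\infty$. If $|c(t)|\le\eta\lambda^{-1/2}$ for all $t\ge\eta\lambda^2$, integration in time gives $\lambda^{-1/2}\les\lambda^{-1}+\eta\lambda^{-1/2}$. This is false for a small fixed $\eta$ and large $\lambda$. So there is $t\ge\eta\lambda^2$ with $|c(t)|\ge\eta\lambda^{-1/2}$. At this time
\[
\|f_c\|_{H^1}^2\sim\E\ges c^4\ges t^{-1},\qquad\|u-v_0\|_{H^1}\ge\tfrac1C|c|-C\lambda^{-1}\ges t^{-\frac14}.\qedhere
\]
\end{proof}

\end{document}
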